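\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dint}{\mathscr D}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Factorization in $SL^\infty$ along subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Lechner's factorization theorems for $SL^\infty$, and
  hence of the primarity of this space.
  An operator is almost diagonalized by choosing single Haar functions, each subject to one
  inequality involving its finitely many predecessors.
  No block bases, random signs or nested infinite index sets are needed.
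\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
We write $\dint$ for the set of half-open dyadic intervals in $[0,1)$.
For $I\in\dint$, the Haar function $h_I$ is the indicator of the left half of $I$ minus the
indicator of its right half.
The Banach space $SL^\infty$ consists of all series $f=\sum_{I\in\dint}a_Ih_I$ for which
\begin{equation*}
  \|f\| = \Big\|\Big(\sum_{I\in\dint}|a_I|^2h_I^2\Big)^{1/2}\Big\|_{L^\infty}
\end{equation*}
is finite.
This space is not separable, and infinite sums in it are always understood coefficientwise.
Scalars may be real or complex, and operators are bounded and linear.

The coefficient functionals are $h_I^*(f)=a_I=\langle f,h_I\rangle/|I|$.
The \emph{diagonal} of an operator $T$ on $SL^\infty$ is the family of scalars
\begin{equation*}
  d_I(T) = h_I^*(Th_I) = \frac{\langle Th_I,h_I\rangle}{|I|},
  \qquad I\in\dint,
\end{equation*}
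and it is called \emph{large} if it is bounded away from zero.

\section{Main Results}\label{sec:results}

\noindent
The two theorems below are due to Lechner~\cite[Theorems~2.1 and~2.2]{L1}.
Our contribution is their proof.

\begin{thm}\label{thm:factor}
  Suppose that $\delta>0$ and that the operator $T$ on $SL^\infty$ satisfies
  $|\langle Th_I,h_I\rangle|\geq\delta|I|$ for all $I\in\dint$.
  For every $\eta>0$ there is a commutative diagram of operators
  \begin{equation*}
    \vcenter{\xymatrix{SL^\infty \ar[r]^{\Id} \ar[d]_R & SL^\infty\\
        SL^\infty \ar[r]_T & SL^\infty \ar[u]_S}}
    \qquad\text{with}\quad \|R\|\|S\|\leq\frac{1+\eta}{\delta}.
  \end{equation*}
\end{thm}

A Banach space $X$ is called \emph{primary} if in every decomposition $X=Y\oplus Y'$ into closed
subspaces, at least one summand is isomorphic to $X$.

\begin{thm}\label{thm:primary}
  For every operator $T$ on $SL^\infty$ and every $\eta>0$, there are $H\in\{T,\Id-T\}$ and a
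  commutative diagram of operators
  \begin{equation*}
    \vcenter{\xymatrix{SL^\infty \ar[r]^{\Id} \ar[d]_R & SL^\infty\\
        SL^\infty \ar[r]_H & SL^\infty \ar[u]_S}}
    \qquad\text{with}\quad \|R\|\|S\|\leq 2+\eta.
  \end{equation*}
  Furthermore, $SL^\infty$ is primary.
\end{thm}

A few additional lines show that both theorems hold even with $\eta=0$, which is optimal; see
Remark~\ref{rem:sharp}.

The proof in~\cite{L1} uses block bases of the Haar system of Gamlen--Gaudet type~\cite{GG}.
It requires a projection theorem and a reiteration theorem for Jones' compatibility
conditions~\cite{J}, an average over signs to keep the diagonal large, and a second Gamlen--Gaudet
selection for Theorem~\ref{thm:primary}.
Non-separability is handled by building a decreasing sequence of infinite sets of Haar levels
alongside the block basis, in the spirit of Lindenstrauss' work on $\ell^\infty$~\cite{Li}.
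Finite dimensional versions of the factorization were obtained in~\cite{L2,L3}, and in~\cite{L2}
they are combined with Bourgain's localization method.

The closest work in method is that of Kania and Lechner~\cite{KL} on stopping-time spaces and their
duals; see also Apatsidis~\cite{A}.
The norms there are suprema over branches or antichains of the dyadic tree, and the space
$B^{\ell^2}$ of~\cite{KL} is the closed linear span of the Haar system in $SL^\infty$.
From this literature we take the observation that subtrees reproduce such norms.
For $SL^\infty$ itself, \cite{KL} relies on the construction of~\cite{L1}.
Our selection follows the gliding hump scheme for symmetric bases, which goes back to Casazza and
Lin~\cite{CL} (see~\cite{AK} for a recent account).
The pigeonhole estimate in Lemma~\ref{lem:choice} is of the kind used in~\cite{Li}
and~\cite[Lemma~4.2]{L1}.
The dichotomy in Section~\ref{subsec:primary} is the standard pigeonhole principle for trees, and
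the last step is Pe{\l}czy\'nski's decomposition method~\cite{P}.

Two things make the proof short.
First, we use single Haar functions in place of blocks.
Projections then merely discard coefficients, and the diagonal is preserved automatically.
Second, \emph{every tail of a subtree is covered by finitely many of its own members}.
Estimates on these members therefore control the whole tail, and non-separability calls for no
separate construction.
One selection serves for both theorems, and none of the cited results is assumed.

\section{Subtrees and projections in $SL^\infty$}\label{sec:subtrees}

\noindent
This section expresses the norm in terms of the order structure of $\dint$ and records what this
means for subtrees.

\subsection{Chains}
A \emph{chain} is a subset of $\dint$ that is totally ordered by inclusion.
The dyadic intervals containing a given point form a chain, and the members of a finite chain
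have an interval in common.
Therefore
\begin{equation}\label{eq:norm}
  \|f\|^2 = \sup\Big\{\sum_{I\in\mathscr C}|h_I^*(f)|^2 :
  \mathscr C\subset\dint\text{ is a finite chain}\Big\}.
\end{equation}
In particular, $\|h_I\|=\|h_I^*\|=1$ and $\|f\|\leq\sum_I|h_I^*(f)|$, and multiplying the
coefficients by bounded scalars $c_I$ defines an operator of norm $\sup_I|c_I|$.
Thus the projections
\begin{equation*}
  P_Jf=\sum_{I\subset J}h_I^*(f)h_I,
  \qquad J\in\dint,
\end{equation*}
have norm one; here and below, $\subset$ allows equality.
If $J_1,J_2,\dots\in\dint$ are pairwise disjoint, then a chain contains subintervals of at most one
of them.
Hence
\begin{equation}\label{eq:disjoint}
  \Big\|\sum_jP_{J_j}g_j\Big\|=\sup_j\|P_{J_j}g_j\|
\end{equation}
for every finite or infinite bounded sequence $(g_j)$ in $SL^\infty$.

\subsection{Subtrees and their tails}
Enumerate $\dint$ by letting $I_1=[0,1)$ and letting $I_{2n}$ and $I_{2n+1}$ be the left and right
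halves of $I_n$.
We call a sequence $(K_n)_{n\geq1}$ in $\dint$ a \emph{subtree} if, for every $n$, the interval
$K_{2n}$ lies in the left half of $K_n$ and $K_{2n+1}$ lies in the right half of $K_n$.
There is no further restriction on the lengths.

\begin{lem}\label{lem:subtree}
  Let $(K_n)$ be a subtree.
  Then
  \begin{equation}\label{eq:BQ}
    Bf=\sum_{n\geq1}h_{I_n}^*(f)h_{K_n}
    \qquad\text{and}\qquad
    Qf=\sum_{n\geq1}h_{K_n}^*(f)h_{I_n}
  \end{equation}
  define operators of norm one on $SL^\infty$ with $QB=\Id$.
  Moreover, for $n>m\geq1$, the interval $K_n$ is contained in exactly one of
  $K_{m+1},\dots,K_{2m+1}$.
\end{lem}

\begin{proof}
  Iterating the definition shows that if $I_n$ lies in the left (right) half of $I_j$, then $K_n$
  lies in the left (right) half of $K_j$.
  Two distinct dyadic intervals are either strictly nested or lie in different halves of some
  $I_j$.
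  So the map $I_n\mapsto K_n$ preserves strict inclusion and disjointness.
  It is therefore injective, and $K_n\subset K_j$ if and only if $I_n\subset I_j$.
  The assertions about $B$ and $Q$ now follow from~\eqref{eq:norm}.

  The indices $j$ with $K_n\subset K_j$ are
  $n,\lfloor n/2\rfloor,\lfloor n/4\rfloor,\dots,1$.
  Exactly one of them belongs to $\{m+1,\dots,2m+1\}$, namely the last one that exceeds $m$.
\end{proof}

\section{Factorization through operators whose diagonal is large on a dense set}\label{sec:factor}

\noindent
We say that $\mathscr A\subset\dint$ is \emph{dense in} $L\in\dint$ if every dyadic subinterval of
$L$ contains a member of $\mathscr A$.
In that case $\mathscr A$ is also dense in each dyadic subinterval of $L$.
We show that any operator is almost diagonal on some subtree in $\mathscr A$, and then deduce both
theorems.

\subsection{Almost-annihilating intervals}
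The following lemma supplies one interval of the subtree.

\begin{lem}\label{lem:choice}
  Let $\mathscr A$ be dense in $L$, and let $f_1,\dots,f_r\in SL^\infty$,
  $\varphi_1,\dots,\varphi_r\in(SL^\infty)^*$ and $\varepsilon>0$.
  Then there is $K\in\mathscr A$ with $K\subset L$ and
  \begin{equation*}
    \sum_{m=1}^r\big(|h_K^*(f_m)|+\|\varphi_mP_K\|\big)\leq\varepsilon.
  \end{equation*}
\end{lem}

\begin{proof}
  Cut $L$ into $N$ disjoint dyadic intervals $J_1,\dots,J_N$.
  Given a functional $\varphi$ and vectors $g_j$ in the unit ball, there are scalars $\theta_j$ of
  modulus one such that, by~\eqref{eq:disjoint},
  \begin{equation*}
    \sum_{j=1}^N|\varphi(P_{J_j}g_j)|
    =\varphi\Big(\sum_{j=1}^N\theta_jP_{J_j}g_j\Big)\leq\|\varphi\|.
  \end{equation*}
  Thus $\sum_j\|\varphi P_{J_j}\|\leq\|\varphi\|$.
  For large $N$, one of the pieces $J$ therefore satisfies
  \begin{equation*}
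    \sum_{m=1}^r\|\varphi_mP_J\|\leq\frac1N\sum_{m=1}^r\|\varphi_m\|\leq\frac\varepsilon2.
  \end{equation*}
  This bound passes to every dyadic $K\subset J$, because $P_K=P_JP_K$.

  By density, $J$ contains an infinite, strictly decreasing sequence of members of $\mathscr A$.
  Along it, the coefficients of each $f_m$ are square summable by~\eqref{eq:norm}.
  A sufficiently late member $K$ thus also satisfies $\sum_m|h_K^*(f_m)|\leq\varepsilon/2$.
\end{proof}

\subsection{Diagonalization on a subtree}
We now apply Lemma~\ref{lem:choice} once for each $n$.

\begin{thm}\label{thm:diag}
  Let $T$ be an operator on $SL^\infty$, let $\mathscr A$ be dense in some $L\in\dint$, and let
  $\varepsilon>0$.
  Then $\mathscr A$ contains a subtree $(K_n)$ such that
  \begin{equation}\label{eq:diag}
    \sum_{m\geq1}\big|h_{I_m}^*(QTBf-Df)\big|\leq\varepsilon\|f\|,
    \qquad f\in SL^\infty,
  \end{equation}
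  where $B,Q$ are given by~\eqref{eq:BQ} and
  $Df=\sum_{n}d_{K_n}(T)\,h_{I_n}^*(f)h_{I_n}$.
  In particular, $\|QTB-D\|\leq\varepsilon$.
\end{thm}

\begin{proof}
  Take any $K_1\in\mathscr A$ with $K_1\subset L$.
  Whenever $K_m$ has been chosen, put $\varphi_m=h_{K_m}^*T$.
  For $n\geq2$, apply Lemma~\ref{lem:choice} to the vectors $Th_{K_m}$ and the functionals
  $\varphi_m$, $m<n$, in the left half of $K_{\lfloor n/2\rfloor}$ if $n$ is even and in its right
  half if $n$ is odd.
  We obtain $K_n\in\mathscr A$ in that half with
  \begin{equation}\label{eq:choice}
    \sum_{m<n}\big(|\varphi_n(h_{K_m})|+\|\varphi_mP_{K_n}\|\big)\leq2^{-n}\varepsilon.
  \end{equation}
  This defines the subtree.

  Let $f=\sum_na_nh_{I_n}$ with $\|f\|\leq1$, and put $g_m=\sum_{n>m}a_nh_{K_n}$.
  Then $|a_n|\leq1$ and $\|g_m\|\leq1$.
  By the last assertion of Lemma~\ref{lem:subtree}, for each $m$ we can write $Bf$ as the
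  \emph{finite} sum
  \begin{equation}\label{eq:finite}
    Bf=\sum_{n\leq m}a_nh_{K_n}+\sum_{n=m+1}^{2m+1}P_{K_n}g_m.
  \end{equation}
  Applying $\varphi_m$ gives
  \begin{align*}
    \big|h_{I_m}^*(QTBf-Df)\big|
    &=\big|\varphi_m(Bf)-a_m\varphi_m(h_{K_m})\big|\\
    &\leq\sum_{n<m}|\varphi_m(h_{K_n})|+\sum_{n=m+1}^{2m+1}\|\varphi_mP_{K_n}\|.
  \end{align*}
  Sum over $m$ and exchange the names of $m$ and $n$ in the first double sum.
  By~\eqref{eq:choice}, the total is at most $\sum_{n\geq2}2^{-n}\varepsilon\leq\varepsilon$.
\end{proof}

\begin{rem}
  As stressed in~\cite{L1}, an operator on $SL^\infty$ cannot in general be applied term by term to
  an infinite Haar series.
  Above, $T$ is applied term by term only to the finite sum~\eqref{eq:finite}.
  This is why~\eqref{eq:choice} bounds $\|\varphi_mP_{K_n}\|$ and not just the matrix entry
  $|\varphi_m(h_{K_n})|$.
\end{rem}

\subsection{Factorization -- Proof of Theorem~\ref{thm:factor}}\label{subsec:factor}
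We prove the conclusion under the weaker hypothesis that
\begin{equation}\label{eq:hypothesis}
  \mathscr A=\{I\in\dint:|d_I(T)|\geq\delta\}
  \quad\text{is dense in some }L\in\dint.
\end{equation}
Apply Theorem~\ref{thm:diag} with $\varepsilon=\delta\eta/(1+\eta)$.
Since all $K_n$ belong to $\mathscr A$, the multiplier $D$ is invertible and
$\|D^{-1}\|\leq1/\delta$.
As $\|QTB-D\|\leq\varepsilon<\delta$, the Neumann series shows that $QTB$ is invertible, with
\begin{equation*}
  \|(QTB)^{-1}\|\leq\frac1{\delta-\varepsilon}=\frac{1+\eta}\delta.
\end{equation*}
Take $R=B$ and $S=(QTB)^{-1}Q$.\qed

\subsection{Primarity -- Proof of Theorem~\ref{thm:primary}}\label{subsec:primary}
If $\{I:|d_I(T)|\geq1/2\}$ is dense in $[0,1)$, put $H=T$.
Otherwise there is $L\in\dint$ such that $|d_I(T)|<1/2$ for all $I\subset L$.
Then $|d_I(\Id-T)|=|1-d_I(T)|>1/2$ for these $I$, and we put $H=\Id-T$.
In both cases $H$ satisfies~\eqref{eq:hypothesis} with $\delta=1/2$.
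Section~\ref{subsec:factor}, with $\eta/2$ in place of $\eta$, yields $SHR=\Id$ and
$\|R\|\|S\|\leq2+\eta$.

Primarity follows by Pe{\l}czy\'nski's argument~\cite{P}, which we include.
Write $X=SL^\infty$ and $Z=\ell^\infty(X)$.
For $k\geq1$, the dyadic subintervals of $[2^{-k},2^{-k+1})$ form a subtree; let $B_k,Q_k$ be its
operators~\eqref{eq:BQ}.
By~\eqref{eq:disjoint}, the map $(f_k)\mapsto\sum_kB_kf_k$ is bounded from $Z$ to $X$, and
$g\mapsto(Q_kg)$ is a bounded left inverse.
So $X$ contains a complemented copy of $Z$.

Now let $T$ be a projection.
Then $H$ is a projection as well, and $X=Y\oplus Y'$ with $Y=H(X)$ and $Y'=\ker H$.
It follows that
\begin{equation*}
  Z\simeq\ell^\infty(Y)\oplus\ell^\infty(Y')\simeq Z\oplus Y.
\end{equation*}
The operator $HR:X\to Y$ has the left inverse $S|_Y$.
Hence $Y$ contains a complemented copy of $X$, and therefore of $Z$, say $Y\simeq Z\oplus W$.
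Since $Z\simeq Z\oplus Z$, we get
\begin{equation*}
  Y\simeq Z\oplus W\simeq Z\oplus Z\oplus W\simeq Z\oplus Y\simeq Z.
\end{equation*}
The same reasoning with $H=R=S=\Id$ gives $X\simeq Z$.
Thus $H(X)\simeq X$.\qed

\begin{rem}\label{rem:sharp}
  Both theorems remain true for $\eta=0$.
  Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
  \begin{equation*}
    Uf=\sum_{k\geq1}B_kf
    \qquad\text{and}\qquad
    Vg=\sum_{I\in\dint}\Big(\lim_{k\to\mathcal U}h_I^*(Q_kg)\Big)h_I.
  \end{equation*}
  Then $\|U\|\leq1$ by~\eqref{eq:disjoint}, $\|V\|\leq1$ by~\eqref{eq:norm}, and $VU=\Id$.
  For fixed $I$, the numbers $h_I^*(Q_kg)$, $k\geq1$, are coefficients of $g$ at distinct intervals.
  So $Vg=0$ whenever the coefficients of $g$ are absolutely summable.
  With $B,Q,D$ as in Section~\ref{subsec:factor}, estimate~\eqref{eq:diag} therefore gives
  $VD^{-1}(QTB-D)=0$, and hence
  \begin{equation*}
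    (VD^{-1}Q)\,T\,(BU)=\Id,
    \qquad \|VD^{-1}Q\|\|BU\|\leq1/\delta.
  \end{equation*}
  Only~\eqref{eq:hypothesis} was used, so Theorem~\ref{thm:primary} holds with the constant $2$.
  The operators $T=\delta\Id$ and $T=\frac12\Id$ show that the constants $1/\delta$ and $2$ cannot
  be lowered.
\end{rem}

\end{document}
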